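# Necessary and sufficient conditions for the asymptotic independence of the large entries of ultra-high dimensional sample correlation matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\rho_{ij}$ be the sample correlations of an $n\times p$ matrix whose i.i.d. entries are non-Gaussian, have stretched exponential tails and satisfy Cramér's condition. The dimension $p$ may be as large as $e^{n^\beta}$ for a small $\beta>0$. Suppose that on average $k$ of the $|\rho_{ij}|$ exceed a threshold, and put $\ell=\log(p^2/k)$. We prove that the array of these exceedances, with values recorded to any polynomial precision, is close in total variation to an independent array if and only if
$$k\ll\min\{p\,n^{2/3}\ell^{-2},\ p^{1/2}n^{b}\ell^{-a}\}.$$
The integers $a,b$ are explicit functions of the orders of the first nonzero cumulants, and equal $6,3$ for every skewed distribution. A companion result for signed correlations shows that the Bubeck–Ding–Eldan–Rácz threshold for random geometric graphs is universal above an explicit average degree and fails below it. The proofs use a recursion for posterior means, a zero-free region for permanents and cumulant expansions.

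*AMS subject classifications.* 60F05, 62E20, 05C80.

*Key words.* Coherence, sample correlation matrix, total variation, random geometric graph, universality.

## 1. Introduction

This paper studies a question that lies behind the work of Cai and Jiang (2011, 2012) and Shao and Zhou (2014): how many of the largest sample correlations behave as if they were independent? Let $X_n=(x_{ki})$ be an $n\times p$ matrix with i.i.d. entries, and let
$$\rho_{ij}=\frac{\sum_{k}(x_{ki}-\bar x_i)(x_{kj}-\bar x_j)}{\{\sum_{k}(x_{ki}-\bar x_i)^2\sum_{k}(x_{kj}-\bar x_j)^2\}^{1/2}},\qquad 1\le i<j\le p, \tag{1.1}$$
with $\rho_{ij}=0$ if one of the two columns is constant. The *coherence* of $X_n$ is $L_n=\max_{i<j}|\rho_{ij}|$.

Jiang (2004) found the limit law of $L_n$ when $p$ and $n$ are comparable. Liu, Lin and Shao (2008) treated polynomial dimensions, and Cai and Jiang (2011) reached $p=e^{n^\beta}$. Shao and Zhou (2014) then obtained, among other results, the following.

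*If $Ee^{t_0|x_{11}|^\alpha}<\infty$ for some $t_0>0$ and $0<\alpha\le1$, and $\log p=o(n^{\alpha/(4-\alpha)})$, then*
$$P(nL_n^2-4\log p+\log\log p\le y)\to\exp(-e^{-y/2}/\sqrt{8\pi}). \tag{1.2}$$

This is the limit that independent $\rho_{ij}$ would give. Related Poisson limits appear in Hero and Rajaratnam (2011) and Heiny, Mikosch and Yslas (2021). Such limits describe a bounded number of entries, whereas multiple testing and the estimation of correlation networks use a growing number $k$ of them. The Stein–Chen bound of Arratia, Goldstein and Gordon (1989) for the whole array contains a term of order $k^2/p$. It therefore stops at $k\approx\sqrt p$, where exceedances begin to share an index.

Much more is known for Gaussian entries. The graph $\{(i,j):\rho_{ij}>t\}$ is then a random geometric graph on a sphere. Write $q$ for its edge density. Bubeck, Ding, Eldan and Rácz (2016) proved that, for fixed $q$, it is close to an Erdős–Rényi graph when $n\gg p^3$. The conjectured condition for general $q$ is
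$$n\gg (pq\log(1/q))^3. \tag{1.3}$$
After work of Brennan, Bresler and Nagaraj (2020) and Liu, Mohanty, Schramm and Yang (2022), this was confirmed in wide ranges by Du, Mao, Sun, Wu and Xu (2026a) and by Hunter, Milojević and Sudakov (2026). Du et al. (2026b) cover all $q\to0$ with $q\ge p^{-1+\delta}$. See Huang and Li (2026) for other kernels on the sphere, and Mao and Wee (2026) for the critical window at fixed density.

For general non-Gaussian entries, the results known to us concern sample covariances with $n\gg p^3$, up to logarithms; see Bubeck and Ganguly (2018) and Mao, Wu and Xu (2026). Bangachev and Bresler (2025) treat the discrete cube. Mao, Wu and Xu raise the question of universality with respect to the latent distribution.

Our purpose is to give the exact condition for independence with non-Gaussian entries. It covers every threshold level from the median to the coherence, both signed and absolute correlations, and both the positions and the values of the exceedances. There are exactly two obstructions. The first is an excess of triangles, and does not depend on the distribution of $x_{11}$. The second is absent for Gaussian data: the higher sample moments of a column change its chance of taking part in an exceedance. For every non-Gaussian distribution satisfying our assumptions, this second effect dominates once $p$ exceeds an explicit power of $n$.

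Section 2 states the results. Section 3 reduces them to two propositions, which are proved in Sections 4 and 5.

## 2. Main results

We write $a_n\ll b_n$ if $a_n/b_n\to0$, and $a_n\asymp b_n$ if the ratio stays between two positive constants. Throughout, $n\to\infty$ and $p=p_n\to\infty$. We assume that
$$Ee^{t_0|x_{11}|^\alpha}<\infty\ \text{ for some }t_0,\alpha>0,\qquad \limsup_{|\xi|\to\infty}|Ee^{i\xi x_{11}}|<1. \tag{2.1}$$
The second condition is Cramér's, and it holds whenever $x_{11}$ has a density.

Let $\kappa_r$ be the cumulants of the standardized variable. Let $m_e$ and $m_o$ be the smallest even and odd $r\ge3$ with $\kappa_r\ne0$, or $\infty$ if there is none. Put $m=\min(m_e,m_o)$. Then $m<\infty$ unless $x_{11}$ is normal.

In the *two-sided case* put $R_{ij}=|\rho_{ij}|$ and $\nu=2$. In the *one-sided case* put $R_{ij}=\rho_{ij}$ and $\nu=1$. Choose a threshold $t=t_n$ and divide $(t,\infty)$ into $N=N_n\ge1$ intervals $I_1,\dots,I_N$. Set
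$$Y_{ij}=0\ \text{ if }R_{ij}\le t,\qquad Y_{ij}=s\ \text{ if }R_{ij}\in I_s,$$
and
$$q_s=P(Y_{12}=s),\qquad q=1-q_0,\qquad \ell=\log(1/q).$$
We require that, for some fixed $C_0$,
$$q\le1/2,\qquad \min_{s\ge1}q_s\ge p^{-C_0}. \tag{2.2}$$
For $N=1$, the array $\mathbf Y=(Y_{ij})_{i<j}$ is the thresholded correlation graph. Since $C_0$ is arbitrary, $\mathbf Y$ may also record the exceedances to any polynomial precision.

Let $\Delta_n$ be the total variation distance between $\mathbf Y$ and an array of independent copies of $Y_{12}$. The answer is expressed through
$$\Xi_n=\frac{p^3q^3\ell^{3\nu}}{n^{\nu}}+\frac{p^3q^2\ell^{2a}}{n^{2b}}. \tag{2.3}$$

### 2.1. The two-sided case

Let
$$(a,b)=\begin{cases}(m_e,\ m_e-1),& m_e<2m_o-2,\\ (2m_o,\ 2m_o-3),&\text{otherwise.}\end{cases} \tag{2.4}$$
Thus $(a,b)=(6,3)$ if $\kappa_3\ne0$, and $(a,b)=(4,3)$ if $\kappa_3=0\ne\kappa_4$.

**Theorem 2.1.** *Suppose that $x_{11}$ satisfies (2.1) and is not normal. There is $\beta>0$, depending only on its distribution, such that the following holds whenever $\log p\le n^\beta$ and (2.2) is satisfied. With $\nu=2$ and $(a,b)$ given by (2.4):*

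(i) *$\Delta_n\to0$ if and only if $\Xi_n\to0$;*

(ii) *$\Delta_n\to1$ if and only if $\Xi_n\to\infty$.*

**Remark 2.1.** In terms of the expected number $k=q\binom p2$ of exceedances, $\Xi_n\to0$ means
$$k\ll\min\{p\,n^{\nu/3}\ell^{-\nu},\ p^{1/2}n^b\ell^{-a}\}. \tag{2.5}$$
Under (2.5), every statistic computed from $\mathbf Y$ can be calibrated from the independent array. This includes multiple testing rules, hub counts and component sizes. The coherence corresponds to $k\asymp1$. If $p\asymp n$, independence extends to the largest $o(n^{5/3}/\log^2n)$ absolute correlations and no further.

### 2.2. The one-sided case

**Theorem 2.2.** *Theorem 2.1 holds in the one-sided case with $\nu=1$ and $(a,b)=(m,m-1)$.*

The first term of (2.3) is now the one in (1.3). Suppose that the average degree is $pq=p^{\gamma}$. Then (1.3) is the exact condition for independence if $\gamma>1/(6m-8)$. It is insufficient if $\gamma<1/(6m-8)$. For skewed data the critical exponent is $1/10$. In the two-sided case with $(\kappa_3,\kappa_4)\ne(0,0)$, the two terms of (2.3) change places at $\gamma=1/7$.

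For comparison, the proof also gives the following. Its one-sided case with $N=1$ overlaps with Du et al. (2026a, 2026b).

**Theorem 2.3.** *If $x_{11}$ is normal, $p\le n^{C}$ for a fixed $C$, and (2.2) holds, then (i) and (ii) hold for $\nu=1,2$ with the second term of (2.3) deleted.*

**Remark 2.2.** Take $q\asymp1/p$, so that the average degree is bounded. For a non-Gaussian distribution, $\Delta_n\to0$ exactly when $p(\log p)^{2a}\ll n^{2b}$. Hence, among the distributions satisfying (2.1), the normal is the only one whose sparse correlation graph is asymptotically Erdős–Rényi in every polynomial dimension.

**Remark 2.3.** We have not optimized $\beta$, and the theorems do not improve the range in (1.2) for $L_n$ alone. Lattice distributions are excluded by (2.1).

## 3. Proof of Theorems 2.1–2.3

We may assume that $Ex_{11}=0$, $Ex_{11}^2=1$ and $\alpha\le1$. Put
$$\lambda=\log p,\qquad D=pq.$$
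Constants $C,c>0$ may depend on the distribution of $x_{11}$, on $C_0$ and on integers declared fixed. Whenever a power of $\lambda$ is compared with a power of $n$, both exponents depend only on the distribution of $x_{11}$. We take $\beta$ so small that these finitely many comparisons hold.

A quantity is *negligible* if it is $O(p^{-C})$ for every $C$. We write $A\lesssim B$ if $A\le p^{o(1)}B$. All estimates are uniform in the labels $s$. Except where stated otherwise we assume $p\ge n^{1/10}$.

### 3.1. Technical lemmas

**Lemma 3.1** (Barvinok (2016)). *A complex square matrix whose entries are all within $0.195$ of $1$ has nonzero permanent.*

**Lemma 3.2** (Maurey (1979)). *Let $f$ be a real function of a uniform permutation of $n$ elements that changes by at most $h$ under any transposition. Then $P(|f-Ef|>y)\le2\exp\{-cy^2/(nh^2)\}$ for $y>0$, with $c>0$ absolute.*

For a column $x$ with sample mean $\bar x$ and sample variance $\hat\sigma^2=n^{-1}\sum(x_l-\bar x)^2$, let $u(x)=(x-\bar x\mathbf 1)/(\sqrt n\hat\sigma)$. Then $\rho_{ij}=\langle u_i,u_j\rangle$, where $u_i$ is obtained from column $i$. Put $H=\lambda^{2/\alpha}$ and
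$$\mathcal U=\{u\in\mathbb R^n:\ \textstyle\sum_lu_l=0,\ \|u\|=1,\ \|u\|_\infty\le Hn^{-1/2}\}.$$
By (2.1) and Hoeffding's inequality, outside an event of negligible probability,
$$\max_l|x_l|\le H/4,\qquad 1/2\le\hat\sigma\le2, \tag{3.1}$$
and then $u(x)\in\mathcal U$.

Let $\pi$ be the law of $u(x)$ conditioned on $\mathcal U$. It is invariant under permutations of the coordinates. From now on $u_1,\dots,u_p$ are i.i.d. with law $\pi$. This changes $\Delta_n$ and the $q_s$ negligibly, and we keep the same symbols. In particular $q\le2/3$.

Write $Y_{ij}=Y(u_i,u_j)$ and define
$$K_s(y,w)=\frac{\mathbf 1\{Y(y,w)=s\}}{q_s}-1,\qquad \phi^{s_1\cdots s_k}(y_1,\dots,y_k)=\int\prod_{i=1}^kK_{s_i}(y_i,w)\,\pi(dw).$$
Labels are at least $1$ unless stated otherwise. The symbol $\operatorname{Av}$ denotes an average over independent labels with probabilities $q_s/q$. The two obstructions are measured by
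$$V=\operatorname{Av}E\,\phi^s(u_1)^2,\qquad \tau_{ss's''}=E\{\phi^{ss'}(u_1,u_2)K_{s''}(u_1,u_2)\}.$$

Let $F$ be a function of a fixed number of the $u_i$. It is *polynomially bounded* if $\|F\|_\infty\le p^C$ for some $C$. For $p^{-C}\le\sigma\le p^C$, it has *size* $\sigma$ if it is polynomially bounded and $\|F\|_r\lesssim\sigma$ for every fixed $r$. By Markov's inequality and a diagonal argument, there is then $\bar\sigma\lesssim\sigma$ such that $P(|F|>\bar\sigma)$ is negligible. We call the truncation of $F$ at $\pm\bar\sigma$ its *clipped version*.

### 3.2. Proof of the theorems

The first proposition holds for any probability space and any symmetric function $Y$ with $q\le 2/3$ and $\min_{s\ge1}q_s\ge p^{-C}$. Let $\mathrm{KL}$ be the relative entropy of $\mathbf Y$ with respect to the independent array.

**Proposition 3.1.** *Let $p^{-C}\le\vartheta\le\theta^2\le1$, and put $\varepsilon=D\theta^2$, $\omega=D\vartheta^2$ and $M=\lceil40D+\lambda^2\rceil$. Suppose that:*

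(a) *$\sup|\phi^s|\le1$, $\phi^s$ has size $\vartheta$, and $\phi^{s_1\cdots s_k}$ has size $\theta^k$ for each fixed $k$;*

(b) *$\|\phi^{ss}\|_r\lesssim r\theta^2$, uniformly in $1\le r\le M$;*

(c) *$\varepsilon\le p^{-\eta}$ for a fixed $\eta>0$, and $D\varepsilon^2+p\omega^2=O(1)$.*

*Then*
$$\mathrm{KL}\le C\{pD^2V^2+D^3\operatorname{Av}\tau_{ss's''}^2\}+o(1). \tag{3.2}$$
*If $N=1$ and $\tau=\tau_{111}$ satisfies $|\tau|\le1$, then for large $p$,*
$$\Delta_n\ge c\min\{1,\ pD^2V^2+D^3\tau^2\}. \tag{3.3}$$

**Proposition 3.2.** *In the setting of Theorem 2.1 or 2.2, suppose that $p\ge n^{1/10}$ and $D=O(n^{2/3})$. Then (a) and (b) hold with $\theta=n^{-\nu/4}$ and $\vartheta=n^{-b/2}$. Moreover,*
$$V\le C\ell^an^{-b},\qquad \operatorname{Av}\tau_{ss's''}^2\le C(\ell^3/n)^\nu. \tag{3.4}$$
*If $N=1$, then $\tau^2\ge c(\ell^3/n)^\nu$, and there is a constant $\ell_0$ such that $V\ge c\ell^an^{-b}$ whenever $\ell\ge\ell_0$.*

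*Proof of Theorems 2.1 and 2.2.* We argue along subsequences. Note that $b\ge2$.

If $p<n^{1/10}$, then $\Xi_n\to0$, and this remains true when $p$ is increased to $\lceil n^{1/10}\rceil$. Adding columns cannot decrease $\Delta_n$. We may therefore assume $p\ge n^{1/10}$.

Suppose first that $\Xi_n=O(1)$. Then $D=O(n^{\nu/3})$, so Proposition 3.2 applies. Both $D\varepsilon^2=D^3n^{-\nu}$ and $p\omega^2=pD^2n^{-2b}$ are bounded. If $D\le p^{-1/4}$, then $\varepsilon\le p^{-1/4}$. Otherwise $p=O(n^{4b})$ and $\varepsilon=O(n^{-1/6})$. Hence (c) holds with $\eta=1/(25b)$, and
$$\mathrm{KL}\le C\,\Xi_n+o(1).$$
By Pinsker's inequality, $\Xi_n\to0$ implies $\Delta_n\to0$. The inequality $\Delta_n\le1-e^{-\mathrm{KL}}/2$ shows that $\Delta_n$ stays away from $1$ when $\Xi_n$ is bounded.

Suppose next that $\Xi_n\ge c$. Merging intervals cannot increase $\Delta_n$, so take $N=1$. Keeping $n$ and $q$ fixed, choose $p'\le p$ for which (2.3) is of order one. Then $p'\ge cn^{1/3}$ and $q\ge c(p')^{-3/2}$, so both propositions apply to $p'$ columns. If $\ell<\ell_0$, the first term of (2.3) dominates the second. Thus, whatever the value of $\ell$, (3.3) bounds the distance for $p'$ columns below by a positive constant. In particular $\Delta_n\not\to0$.

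If $\Xi_n\to\infty$, then $p/p'\to\infty$. Disjoint groups of $p'$ columns give i.i.d. subarrays under both laws. The law of large numbers, applied to the best test for one group, gives $\Delta_n\to1$. ∎

*Proof of Theorem 2.3.* By rotation invariance, $\sup|\phi^s|$ is negligible. We may therefore take $\vartheta=n^{-b/2}$ with a fixed $b\ge 2$ so large that $p^3n^{-2b}\to0$. The estimates in Sections 5.1–5.3 do not use non-normality, and the preceding argument applies. ∎

## 4. Proof of Proposition 3.1

Exposing the columns one at a time follows Brennan, Bresler and Nagaraj (2020). The resulting expansion in posterior means is due to Mao, Wu and Xu (2026), and the removal of a vertex to study the posterior appears in Liu et al. (2022). Here we apply the expansion to the posterior means themselves and iterate it a bounded number of times.

For a $\sigma$-field $\mathcal G$, write
$$[F]_{\mathcal G}=E\{E(F\mid\mathcal G)^2\}=\sup_gE(2Fg-g^2),$$
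where $g$ ranges over square integrable $\mathcal G$-measurable variables. Put $[F]=[F]_{\sigma(\mathbf Y)}$. Then $[F]^{1/2}$ is a seminorm, and $[F]_{\mathcal G}\le[F]\le EF^2$ for $\mathcal G\subset\sigma(\mathbf Y)$.

### 4.1. Removing one column

Let $F=F(u_1,u_R)$, where $R\subset\{2,\dots,p\}$ has fixed cardinality and may be empty. Put
$$U=(Y_{ij})_{2\le i<j},\qquad S=(Y_{1j})_{j\notin R\cup\{1\}},\qquad \mathcal G=\sigma(U,S).$$
For $\mathbf s=(s_1,\dots,s_i)$, define
$$T_{\mathbf s}F(u_R,w_1,\dots,w_i)=\int F(y,u_R)\prod_{j=1}^iK_{s_j}(y,w_j)\,\pi(dy).$$
Thus $T_\varnothing F=\int F\,\pi(dy)$ and $T_{\mathbf s}1=\phi^{\mathbf s}$. In $[T_{\mathbf s}F]$, the $w_j$ are distinct further columns. For a fixed integer $k_0$, let
$$\Sigma(F)=\sum_{i=1}^{k_0}D^i\operatorname{Av}[T_{s_1\cdots s_i}F].$$

**Lemma 4.1.** *Fix $C_1$, and let $F$ be polynomially bounded. For a sufficiently large fixed $k_0$,*
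$$E|E(F\mid\mathcal G)|\le C\{[T_\varnothing F]+\Sigma(F)\}^{1/2}+p^{-C_1}, \tag{4.1}$$
$$\mathrm{KL}\le Cp\,\Sigma(1)+p^{-C_1}. \tag{4.2}$$
*If $F$ has size $\sigma$ and $T_\varnothing F=0$, then*
$$[F]_{\mathcal G}\le C\Sigma(F)+p^{o(1)}\sigma^2\Sigma(1)+p^{-C_1}, \tag{4.3}$$
$$[F]\le[F]_{\mathcal G}+p^{o(1)}\sigma^2|R|q+p^{-C_1}. \tag{4.4}$$

*Proof.* Let $E_*$ denote expectation when $S$ has independent coordinates with law $(q_s)_{s\ge0}$ and is independent of the columns. Given the columns, the true law of $S$ has density $\prod_j\{1+K_{S_j}(u_1,u_j)\}$ with respect to this product law. Here the label $0$ is allowed. Since $u_1$ is independent of the other columns,
$$E(F\mid\mathcal G)=\frac{\Lambda_F}{\Lambda_1},\qquad \Lambda_F=\sum_JE\{T_{S_J}F(u_R,u_J)\mid U\}.$$
The sum is over subsets of the indices of $S$, and $S$ is held fixed inside the conditional expectation. Also, $\Lambda_1$ is the density of the true law of $(U,S)$ with respect to the law underlying $E_*$.

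Because $\sum_{s\ge0}q_sK_s=0$, the summands are orthogonal under $E_*$. Moreover $K_0=-q(1-q)^{-1}\operatorname{Av}K_s$. Apply Jensen's inequality in each coordinate. The summand with $|J|=i$ then has second moment at most
$$\Big(\frac q{1-q}\Big)^i\operatorname{Av}[T_{\mathbf s}F]\le(3q)^i\operatorname{Av}[T_{\mathbf s}F].$$
Let $A_F$ be the part of $\Lambda_F$ with $1\le|J|\le k_0$. It follows that $E_*A_F^2\le5\Sigma(F)$.

For $k_0<i\le M$, condition (b) and Hölder's inequality give
$$[T_{\mathbf s}F]\le\|F\|_\infty^2\,E\prod_{j=1}^i|\phi^{s_js_j}(u_1,u_2)|\le\|F\|_\infty^2(ip^{o(1)}\theta^2)^i.$$
These values of $|J|$ contribute at most $\|F\|_\infty^2\sum_{i>k_0}(3ep^{o(1)}\varepsilon)^i$ to the second moment.

For $|J|>M$ we use the first moment. By (a),
$$\sum_{s\ge0}q_s\int|K_s(y,w)|\,\pi(dw)\le6q\qquad\text{for every }y.$$
These terms therefore have total $L^1$ norm at most $\|F\|_\infty\sum_{i>M}(6D)^i/i!$, which is negligible. In summary,
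$$\Lambda_F=E(T_\varnothing F\mid U)+A_F+B_F,\qquad \Lambda_1=1+A_1+B_1,$$
where $E_*|B_F|$ and $E_*|B_1|$ are below any prescribed power of $1/p$ once $k_0$ is large. This proves (4.1), whose left side is $E_*|\Lambda_F|$.

For (4.2), apply the chain rule, comparing column $j$ with columns $1,\dots,j-1$. Each step has the form above with $R=\varnothing$ and fewer columns, so the same bounds hold. Since $\log\Lambda_1\le p^2$,
$$\Lambda_1\log\Lambda_1-\Lambda_1+1\le\min\{(\Lambda_1-1)^2,\ p^2|\Lambda_1-1|\}\le4A_1^2+2p^2|B_1|.$$
Taking expectations and summing over $j$ gives (4.2).

For (4.3), let $\bar F$ be the clipped version of $F$. Then $\Lambda_{\bar F}=A_F+B$, where $B-B_F$ is negligible in $L^1$, and $|\Lambda_{\bar F}|\le\bar\sigma\Lambda_1$. We claim that
$$\Lambda_{\bar F}^2/\Lambda_1\le8A_F^2+2\bar\sigma|B|+\bar\sigma^2(16A_1^2+4|B_1|).$$
If $\Lambda_1<1/2$, the left side is at most $\bar\sigma^2$ and the last bracket is at least $1$. If $\Lambda_1\ge1/2$, distinguish $|B|\le|A_F|$ from $|B|>|A_F|$. Now take $E_*$.

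Finally, let $g=E(\bar F\mid\mathbf Y)$, defined on all arrays with $|g|\le\bar\sigma$. Let $g_0$ be its value after $Y_{1j}$, $j\in R$, have been reset to $0$. Then $g_0$ is $\mathcal G$-measurable and $P(g\ne g_0)\le|R|q$. Hence
$$[\bar F]\le E(2\bar Fg_0-g_0^2)+6\bar\sigma^2|R|q,$$
which gives (4.4). ∎

For even $r$, with $y_1,\dots,y_r$ independent of law $\pi$,
$$\|T_{\mathbf s}F\|_r^r=E\Big\{\prod_{h=1}^rF(y_h,u_R)\prod_{j=1}^i\phi^{s_j\cdots s_j}(y_1,\dots,y_r)\Big\}.$$
Condition (a) therefore gives, for polynomially bounded $F$:
$$\text{if }\int|F|\,\pi(dy)\text{ has size }\sigma,\text{ then }T_{s_1\cdots s_i}F\text{ has size }\sigma\theta^i. \tag{4.5}$$

Below, $C_1$ is always taken so large that the errors $p^{-C_1}$ are absorbed.

### 4.2. The recursion

Call a function *degenerate* if it integrates to zero in each variable separately.

**Lemma 4.2.** *Put $d_1=\omega+\varepsilon q$ and $d_2=\omega^2+q$. If $F$ is a degenerate function of $k\ge1$ variables and has size $\sigma$, then $[F]\lesssim\sigma^2d_{\min(k,2)}$.*

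*Proof.* We show by induction on $j$ that the statement holds, for all fixed $k$, with $d_1,d_2$ replaced by $e_1=d_1+\varepsilon^j$ and $e_2=d_2+\varepsilon^j$. This suffices because $\varepsilon^j\le\varepsilon q$ for a large fixed $j$. The case $j=0$ is trivial.

Write $K_s(y,w)=\phi^s(y)+K_s^\circ(y,w)$, so that $K_s^\circ$ integrates to zero in $w$. This splits $T_{s_1\cdots s_i}F$ into $2^i$ terms. A term has *type* $(i,h)$ if it contains $h$ factors $K^\circ$.

Such a term is obtained by multiplying $F$ by $i-h$ functions $\phi^s(y)$, applying $T$ with the other $h$ labels, and centering in the $h$ new variables. By (4.5) it has size $\sigma\vartheta^{i-h}\theta^h$. It is a degenerate function of $k-1+h$ variables. If $F=1$, it is a degenerate function of $h$ variables.

Consequently its contribution to $\Sigma(F)$ is $\lesssim\sigma^2\omega^{i-h}\varepsilon^h$ times $1$, $e_1$ or $e_2$, according as it has no, one or more variables. For $F=1$, the term of type $(1,0)$ vanishes, and the term of type $(1,1)$ is $\phi^s$, of size $\vartheta$. Since $\omega\le\varepsilon\le1$,
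$$\begin{aligned}\Sigma(F)&\lesssim\sigma^2(\omega+\varepsilon e_1+\varepsilon^2e_2),&&k=1,\\ \Sigma(F)&\lesssim\sigma^2(\omega e_1+\varepsilon e_2),&&k\ge2,\\ \Sigma(1)&\lesssim\omega^2+\omega e_1+\varepsilon^2e_2.\end{aligned} \tag{4.6}$$
Substituting in (4.3) and (4.4), where $|R|=k-1$, gives the statement for $j+1$. ∎

Thus (4.6) holds with $d_1,d_2$ in place of $e_1,e_2$. By (c) and the inequality $D\omega\le\varepsilon^2$,
$$p\omega^2\lesssim1,\qquad p\omega d_1\lesssim1,\qquad p\varepsilon^2d_2\lesssim1,\qquad p\Sigma(1)\lesssim1. \tag{4.7}$$

### 4.3. Proof of (3.2)

By (4.7), the terms with $i\ge3$ and those of type $(2,1)$ contribute $\lesssim\varepsilon$ to $p\Sigma(1)$. The type $(2,0)$ term is the constant $E\phi^s\phi^{s'}$. By the Cauchy–Schwarz inequality it contributes at most $CpD^2V^2$. It remains to treat types $(1,1)$ and $(2,2)$ without losing a factor $p^{o(1)}$.

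*Type $(1,1)$.* Apply (4.3) to $F=\phi^s$ with $R=\varnothing$. In $\Sigma(F)$, the term of type $(1,0)$ gives $CD\operatorname{Av}_{s'}(E\phi^s\phi^{s'})^2$. All other terms on the right of (4.3) are
$$\lesssim\vartheta^2\{\omega^2+\varepsilon d_1+\varepsilon^2d_2+\Sigma(1)\}.$$
Multiplying by $pD$ and using (4.7), we obtain
$$pD\operatorname{Av}[\phi^s]\le CpD^2V^2+p^{o(1)}\varepsilon.$$

*Type $(2,2)$.* Let $F(u_1,u_2)$ be the degenerate part of $\phi^{ss'}$, which has size $\theta^2$. Take $R=\{2\}$, so that $\mathcal G$ contains every entry except $Y_{12}$. By (4.3), (4.6) and (4.7),
$$pD^2[F]_{\mathcal G}\lesssim p\varepsilon^2\{\omega d_1+\varepsilon d_2+\Sigma(1)\}\lesssim\varepsilon. \tag{4.8}$$

Let $F'$ be either $1$ or $F/\theta^2$, and let $r\ge1$ be a label. Apply (4.1) to the centered version of $F'\mathbf 1\{Y_{12}=r\}/q_r$. By (a), the integral of its absolute value over $u_1$ has size $1$. Its image under $T_\varnothing$ is a centered function of $u_2$, to which Lemma 4.2 applies. The other terms in (4.1) are bounded by (4.5). Therefore
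$$E\big|E(F'\mathbf 1\{Y_{12}=r\}\mid\mathcal G)-E(F'\mathbf 1\{Y_{12}=r\})\big|\lesssim q_r\varepsilon^{1/2}. \tag{4.9}$$

Let $g$ be the clipped version of $E(F\mid\mathbf Y)$. Let $g_r$ be its value when $Y_{12}$ is reset to $r$, and put $f_r=E(FK_r)$. Each $g_r$ is $\mathcal G$-measurable, and $|g_r|\lesssim\theta^2$. Up to a negligible error,
$$[F]=E(2Fg_0-g_0^2)+\sum_{r\ge1}E\big(\mathbf 1\{Y_{12}=r\}\{2F(g_r-g_0)-g_r^2+g_0^2\}\big).$$
By (4.9) and $EF=0$, up to an error $\lesssim q\theta^4\varepsilon^{1/2}$, this equals
$$E\{2(F-q\operatorname{Av}f_r)g_0-(1-q)g_0^2\}+\sum_{r\ge1}q_rE(2f_rg_r-g_r^2).$$
Since $1-q\ge1/3$, the last expression is at most $6[F]_{\mathcal G}+7q\operatorname{Av}f_r^2$.

The difference $\phi^{ss'}-F$ is a constant plus two one-variable functions of size $\theta\vartheta$. Hence $|f_r-\tau_{ss'r}|\lesssim\theta\vartheta^2$. Combining these facts with (4.8) and (c),
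$$pD^2[F]\le CD^3\operatorname{Av}_r\tau_{ss'r}^2+p^{o(1)}\varepsilon^{1/2}.$$
Now (3.2) follows from (4.2).

### 4.4. Proof of (3.3)

Write $K_{ij}=K_1(u_i,u_j)$, which is a function of $Y_{ij}$. Let $W_1$ and $W_2$ be the sums, over all triples of columns, of the symmetric kernels
$$K_{12}K_{13}+K_{21}K_{23}+K_{31}K_{32}\qquad\text{and}\qquad K_{12}K_{23}K_{31}.$$
Under the independent law they have mean zero and variances of order $p^3q^{-2}$ and $p^3q^{-3}$. Under the true law their means are $3\binom p3V$ and $\binom p3\tau$.

Under the true law they are U-statistics. Their variances are at most $C(p^3\zeta_3+p^4\zeta_2+p^5\zeta_1)$, where $\zeta_j$ is the second moment of the kernel's conditional expectation given $j$ columns. We use $K_{12}^2\le(K_{12}+2)/q$, condition (a) and (4.5). For $W_1$,
$$\zeta_3\le Cq^{-2},\qquad\zeta_2\lesssim\vartheta^2/q+\theta^4,\qquad\zeta_1\lesssim\theta^2\vartheta^2.$$
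For $W_2$,
$$\zeta_3\le(8+6V+\tau)q^{-3},\qquad\zeta_2\lesssim\theta^4/q,\qquad\zeta_1\lesssim\theta^4.$$
By (c), the two variances are again $O(p^3q^{-2})$ and $O(p^3q^{-3})$.

For any two laws $P,Q$ and any statistic $W$, the Cauchy–Schwarz inequality gives
$$(E_PW-E_QW)^2\le2d_{\mathrm{TV}}(P,Q)\,(E_PW^2+E_QW^2).$$
Applying this to $W_1$ and $W_2$ proves (3.3). ∎

## 5. Proof of Proposition 3.2

In this section $g$ is standard normal, $\gamma$ is its law, and $\mathrm{He}_j$ are the monic Hermite polynomials.

### 5.1. A multivariate expansion

Fix $k$ and $v_1,\dots,v_k\in\mathcal U$. For $u$ with law $\pi$, let
$$z_i=\sqrt n\langle u,v_i\rangle,\qquad c_{\mathbf j}=E\prod_{i=1}^k\frac{\mathrm{He}_{j_i}(z_i)}{j_i!}.$$
Put $\varrho=\delta^{-1/2}$, where
$$\delta=\frac{H^4}{\sqrt n}+\max_{i\ne j}|\langle v_i,v_j\rangle|+H\sqrt n\max\Big|\sum_lv_{il}v_{jl}v_{hl}\Big|.$$
The last maximum is over $i,j,h$ not all equal, and empty maxima are zero.

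**Lemma 5.1.** *If $\delta\le n^{-1/10}$, then for all $\mathbf j$,*
$$|c_{\mathbf j}|\le C\prod_{i=1}^k\varrho^{-\lceil2j_i/3\rceil}. \tag{5.1}$$
*Moreover, up to an error that is negligible uniformly in the $v_i$ and in the intervals $J_i$,*
$$P(z_1\in J_1,\dots,z_k\in J_k)=\sum_{|\mathbf j|\le\lambda^2}c_{\mathbf j}\prod_{i=1}^kE\{\mathrm{He}_{j_i}(g);\,g\in J_i\}. \tag{5.2}$$

*Proof of (5.1).* Condition on the multiset of coordinates of $u$. For $\xi\in\mathbb C^k$, put $w=\sum\xi_iv_i$. The conditional expectation of $e^{\xi\cdot z}$ is the permanent of $(e^{\sqrt nw_lu_r})_{l,r}$ divided by $n!$.

If $\|\xi\|_\infty\le\varrho_0:=\sqrt n/(10kH^2)$, each exponent has modulus at most $1/10$. By Lemma 3.1, the conditional expectation has an analytic logarithm $\Psi$ on this polydisc, with $\Psi(0)=0$ and $\operatorname{Re}\Psi\le n/10$. Carathéodory's coefficient inequality bounds its homogeneous parts:
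$$|\Psi_r(\xi)|\le n(\|\xi\|_\infty/\varrho_0)^r.$$
Since $\varrho^4\le n/H^8$, the parts with $r\ge4$ sum to $O(1)$ on $\|\xi\|_\infty\le\varrho$.

The first three parts are explicit:
$$\Psi_1=0,\qquad\Psi_2=\frac{n}{2(n-1)}\sum_lw_l^2,\qquad\Psi_3=\frac{n^{5/2}}{6(n-1)(n-2)}\sum_lu_l^3\sum_lw_l^3.$$
By the definition of $\delta$, on $\|\xi\|_\infty\le\varrho$ we obtain
$$\Psi(\xi)=\sum_i(\xi_i^2/2+b_i\xi_i^3)+O(1),\qquad |b_i|\le CH^2/\sqrt n\le C\varrho^{-2}.$$
Thus $e^{\Psi-\xi\cdot\xi/2}$ is $\prod e^{b_i\xi_i^3}$ times a bounded analytic function. By Cauchy's estimate, its coefficient of $\xi^{\mathbf j}$ is at most
$$C\prod_i\sum_{h\le j_i/3}\frac{|b_i|^h}{h!}\varrho^{-(j_i-3h)}\le C\prod_i\varrho^{-\lceil2j_i/3\rceil}.$$
The average of this coefficient over the multiset is $c_{\mathbf j}$.

*Proof of (5.2).* The right side defines a signed measure with Fourier transform
$$e^{-\|\xi\|^2/2}\sum_{|\mathbf j|\le\lambda^2}c_{\mathbf j}(i\xi)^{\mathbf j}.$$
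By (5.1) and $\varrho\ge n^{1/20}$, this differs negligibly from $Ee^{i\xi\cdot z}$ for $\|\xi\|\le\lambda^2$, and it is negligible for $\|\xi\|>\lambda^2$. We show that $Ee^{i\xi\cdot z}$ is also negligible when $\|\xi\|>\lambda^2$ and $\|\xi\|_\infty\le T:=e^{2\lambda^2}$.

The vector $w=\sum\xi_iv_i$ is centered and $\|w\|^2\ge\|\xi\|^2/2$. Averaging over matchings shows that there are disjoint pairs $(l,l')$ with $\sum(w_l-w_{l'})^2\ge\|w\|^2$. Swapping $x_l$ and $x_{l'}$ preserves the law of $x$, the value of $\hat\sigma$ and the event $u(x)\in\mathcal U$. Since $\xi\cdot z=\sum w_lx_l/\hat\sigma$, independent random swaps give
$$|Ee^{i\xi\cdot z}|\le2E\prod_{(l,l')}\Big|\cos\frac{(w_l-w_{l'})(x_l-x_{l'})}{2\hat\sigma}\Big|,$$
where $x$ on the right is unconditioned.

On the event (3.1), rounding $1/\hat\sigma$ to a grid of mesh $T^{-2}$ changes the product negligibly. At each of the $O(T^2)$ grid points, the factors are independent. Cramér's condition gives, for real $h$,
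$$E\Big|\cos\frac{h(x_1-x_2)}2\Big|\le\Big(\frac{1+|Ee^{ihx_1}|^2}2\Big)^{1/2}\le e^{-c\min(h^2,1)}.$$
Also $\|w\|_\infty\le CH\|\xi\|/\sqrt n$. Up to a negligible term, we conclude that
$$|Ee^{i\xi\cdot z}|\le CT^2\exp\{-c\min(\|\xi\|^2,n/H^2)\},$$
and this is negligible.

Both measures have negligible mass outside $[-n,n]^k$, so we may assume $J_i\subset[-n,n]$. Bound the indicator of the box above and below by products of trapezoids with ramps of width $e^{-\lambda^2}$. The signed measure gives negligible total variation to the ramps, by (5.1) and $|\mathrm{He}_j(y)|e^{-y^2/2}\le C\sqrt{j!}$. The Fourier transforms of the two bounding functions have $L^1$ norm $O(\lambda^{2k})$, and negligible integral over $\|\xi\|_\infty>T$. Fourier inversion gives (5.2). ∎

### 5.2. Bounds for the functions $\phi$

Let $\mathcal A_s$ be the set of values of $\sqrt n\rho_{12}$ for which $Y_{12}=s$. It is an interval if $\nu=1$, and a symmetric pair of intervals if $\nu=2$. Put
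$$w_s=\mathbf 1_{\mathcal A_s}/q_s-1,\qquad\hat w_s(j)=E\{w_s(g)\mathrm{He}_j(g)\}.$$
Then $\hat w_s(j)=0$ unless $\nu$ divides $j$. By Hölder's inequality and Gaussian hypercontractivity,
$$E\{|\mathrm{He}_j(g)|;\,g\in\mathcal A_s\}\le\gamma(\mathcal A_s)^{1-1/\lambda}\lambda^{2j},\qquad j\le\lambda^2.$$

Apply Lemma 5.1 with $k=1$. In this case $\varrho=\varrho_*:=n^{1/4}H^{-2}$, $c_1=0$ and $c_2=1/(2n-2)$. Up to a negligible error, uniformly in $v_1$,
$$P(z_1\in\mathcal A_s)=\gamma(\mathcal A_s)+O(\lambda^C\varrho_*^{-\nu-1})\,\gamma(\mathcal A_s)^{1-1/\lambda}.$$
The average of the left side over $v_1$ is $q_s\ge p^{-C}$. Hence $\gamma(\mathcal A_s)^{-1/\lambda}=O(1)$, and therefore
$$|\hat w_s(0)|+\sup|\phi^s|\le\lambda^C\varrho_*^{-\nu-1}=o(1),\qquad|\hat w_s(j)|\le C\lambda^{2j}\quad(j\le\lambda^2). \tag{5.3}$$
In particular $\gamma(\mathcal A_s)/q_s\to1$. Jensen's inequality now gives, for fixed $j\ge1$,
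$$\operatorname{Av}\hat w_s(j)^2\le C\,E\{\mathrm{He}_j(g)^2\mid g\in\textstyle\bigcup_s\mathcal A_s\}\le C\ell^j. \tag{5.4}$$

If $N=1$ and $j$ is a positive multiple of $\nu$, then
$$\hat w_1(j)=\nu\,(2\pi)^{-1/2}e^{-nt^2/2}\,\mathrm{He}_{j-1}(\sqrt nt)/q.$$
Thus $\hat w_1(\nu)\asymp\ell^{\nu/2}$. For each fixed such $j$, we have $\hat w_1(j)\asymp\ell^{j/2}$ once $\ell$ is large.

For general fixed $k$ and $\delta\le n^{-1/10}$, Lemma 5.1 gives, up to a negligible error,
$$\phi^{s_1\cdots s_k}(v_1,\dots,v_k)=\sum_{|\mathbf j|\le\lambda^2}c_{\mathbf j}\prod_i\hat w_{s_i}(j_i). \tag{5.5}$$
By (5.1) and (5.3), its absolute value is at most $C(\lambda^C\delta^{\nu/2})^k$.

Now let the $v_i$ be independent with law $\pi$. Each sum in the definition of $\delta$ is linear in at least one $v_i$. Applying Lemma 3.2 to the ordering of that vector yields
$$\|\delta\|_r\le C\sqrt r\,H^4n^{-1/2}\quad(r\ge1),\qquad P(\delta>n^{-1/10})\le e^{-n^{3/4}}.$$
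Therefore $\phi^{s_1\cdots s_k}$ has size $n^{-\nu k/4}$. For $r\le M=O(n^{2/3})$,
$$\|\phi^{ss}\|_r\le\lambda^C\|\delta\|_{\nu r}^\nu+p^Ce^{-n^{3/4}/r}\lesssim rn^{-\nu/2}.$$
This proves (a) and (b), except for the size of $\phi^s$, which is found in Section 5.4.

### 5.3. The triangle term

Let $k=2$ and $\rho=\langle v_1,v_2\rangle$. Outside a set of negligible probability, $\delta\le\lambda^Cn^{-1/2}$. There (5.1), (5.3) and (5.5) give
$$\phi^{ss'}=c_{\nu\nu}\hat w_s(\nu)\hat w_{s'}(\nu)+O(\lambda^Cn^{-\nu/2-1/4}).$$
For $\nu=1$, we have $c_{11}=n\rho/(n-1)$.

For $\nu=2$, permutation invariance shows that for centered $w$,
$$n^2E\langle u,w\rangle^4=A_n\sum_lw_l^4+3B_n\|w\|^4.$$
The vector $\sqrt n(u_1,\dots,u_4)$ of the first four coordinates converges, with all moments, to four independent copies of $x_{11}$. Testing on $w=e_1-e_2$ and $w=e_1-e_2+e_3-e_4$ gives $A_n\to\kappa_4$ and $B_n\to1$. By polarization,
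$$Ez_1^2z_2^2=A_n\sum_lv_{1l}^2v_{2l}^2+B_n(1+2\rho^2).$$
By Lemma 3.2, the sum on the right is $n^{-1}+O(\lambda^Cn^{-3/2})$ outside a negligible set. So $c_{22}$ is a constant plus $B_n\rho^2/2+O(\lambda^Cn^{-3/2})$.

We have $EK_{s''}=0$ and $E|K_{s''}|\le2$. With $z=\sqrt n\rho$, both cases therefore give
$$\tau_{ss's''}=\frac{1+o(1)}{\nu\,n^{\nu/2}}\hat w_s(\nu)\hat w_{s'}(\nu)\,E\{w_{s''}(z)z^\nu\}+O(\lambda^Cn^{-\nu/2-1/4}). \tag{5.6}$$

By (5.1), $Ee^{\xi z}=(1+o(1))e^{\xi^2/2}$ for real $|\xi|\le\lambda$. Taking $\xi=\pm\sqrt\ell$ shows that $E(z^{2\nu}\mid Y_{12}\ne0)\le C\ell^\nu$. With (5.4) and Jensen's inequality, this proves the second bound in (3.4).

If $N=1$, the expectation in (5.6) is $E(z^\nu\mid Y_{12}=1)-Ez^\nu$, and it is at least $c\ell^{\nu/2}$. For large $\ell$ this follows from $nt^2\asymp\ell$. For bounded $\ell$ it follows from the convergence of $z$ to $g$ with all moments. Hence $\tau^2\ge c(\ell^3/n)^\nu$.

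### 5.4. The variance of the exceedance probability

Take $k=1$ and write $v=v_1$. By (5.1), (5.3) and (5.5), uniformly on $\mathcal U$,
$$\phi^s(v)=\hat w_s(0)+\sum_{j=1}^{12b}c_j(v)\hat w_s(j)+O(n^{-b}). \tag{5.7}$$
Let $\hat m=(\hat m_i)$ be the sample moments $\hat m_i=n^{-1}\sum_l(\sqrt nv_l)^i$. Put $h_r=n^{-1}\sum_l\mathrm{He}_r(\sqrt nv_l)$, which is an affine function of $\hat m$.

**Lemma 5.2.** *Let $j$ be a fixed positive multiple of $\nu$. There are polynomials $P_j,\tilde P_j$, independent of $n$, such that uniformly on $\mathcal U$,*
$$c_j(v)=\mathrm{const}_{n,j}+n^{-(b-1)/2}P_j(\hat m)+n^{-b/2}\tilde P_j(n^{-1/2},\hat m)+O(n^{-b}).$$
*We have $P_j=0$ for $j>a$. If $\nu=2$ and $m_e\ge2m_o-2$, then $P_a=\frac12(\kappa_mh_m/m!)^2$. In all other cases, $P_a=\kappa_ah_a/a!$.*

*Proof.* For an unconditioned column $x$, put
$$Z=\sum v_lx_l,\qquad A=n^{-1}\sum x_l,\qquad B=n^{-1}\sum x_l^2.$$
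Then $z_1=Z/\sqrt{B-A^2}$. Let $\chi$ be the Taylor polynomial of $(1+y)^{-1/2}$ of degree $2b$, and set
$$f(x)=F(Z,A,B)=\mathrm{He}_j\big(Z\chi(B-1-A^2)\big).$$
The moments of $Z$ are bounded, and $\|B-1-A^2\|_r=O(n^{-1/2})$ for fixed $r$. With (3.1) and $|z_1|\le\sqrt n$, this gives $j!\,c_j(v)=Ef(x)+O(n^{-b})$.

A joint cumulant of $i$ copies of $Z$, $i'$ copies of $A$ and $i''$ copies of $B$ is a constant times $n^{1-i/2-i'-i''}\hat m_i$. Since $\hat m_1=0$, it follows that $Ef(x)$ is a polynomial in $n^{-1/2}$ and $\hat m$.

To identify its coefficients, it suffices to consider $\sqrt nv$ obtained by repeating a fixed standardized vector. Then $\hat m$ does not vary with $n$. The vectors $(\hat m_3,\dots,\hat m_{i_0})$ so obtained fill an open set for each $i_0$, because the Jacobian of the power sums is a Vandermonde matrix.

Let $\mathbf g$ be standard normal in $\mathbb R^n$, and let $\mathcal D_r=\sum_l\partial_l^r$. For every polynomial $f$, the definition of cumulants gives the finite expansion
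$$Ef(x)=E\Big\{\exp\Big(\sum_{r\ge3}\frac{\kappa_r}{r!}\mathcal D_r\Big)f\Big\}(\mathbf g). \tag{5.8}$$
Its first term $Ef(\mathbf g)$ does not depend on $v$, by rotation invariance.

Increasing $x_l$ by $\sqrt n\,y$ shifts $(Z,A,B)$ by
$$\big(\sqrt nv_l\,y,\ \ y/\sqrt n,\ \ y^2+2x_ly/\sqrt n\big).$$
Each derivative in $x_l$ therefore contributes a factor $n^{-1/2}$. In $\mathcal D_{r_1}\cdots\mathcal D_{r_d}$, tuples with a repeated index form a fraction $O(1/n)$ of all tuples. Hence
$$E\,\mathcal D_{r_1}\cdots\mathcal D_{r_d}f(\mathbf g)=n^{-\sum(r_i-2)/2}\{E\,\mathcal L_{r_1}\cdots\mathcal L_{r_d}F(g,0,1)+o(1)\}, \tag{5.9}$$
where
$$\mathcal L_r=\sum_{i+2h=r}\frac{r!}{i!\,h!}\,\hat m_i\,\partial_Z^i\partial_B^h.$$

Call $\sum(r_i-2)$ the *weight* of the term. If $\nu=1$, the least weight with a nonzero coefficient in (5.8) belongs to the single index $m$. If $\nu=2$, then $f$ is even, so terms with odd $\sum r_i$ vanish. The least weight then belongs to the single index $m_e$, to the pair $(m_o,m_o)$, or to both. In every case this weight is $b-1$, and the largest $\sum r_i$ among terms of that weight is $a$.

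For these terms, $F$ may be replaced in (5.9) by $\mathrm{He}_j(Z/\sqrt B)$. The generating function of the Hermite polynomials gives
$$\sum_j\frac{\xi^j}{j!}\,E\,\partial_Z^i\partial_B^h\,\mathrm{He}_j(Z/\sqrt B)\Big|_{Z=g,\,B=1}=e^{-\xi^2/2}\,\partial_B^h\big\{\xi^iB^{-i/2}e^{\xi^2/(2B)}\big\}\Big|_{B=1}.$$
The right side is a polynomial of degree $i+2h$ with leading coefficient $(-1/2)^h$. Also
$$\mathrm{He}_r(y)=\sum_{i+2h=r}\frac{r!}{i!\,h!}\Big(-\frac12\Big)^hy^i.$$
So the expectation on the right of (5.9) vanishes for $j>\sum r_i$, and equals $j!\prod h_{r_i}$ for $j=\sum r_i$. Substituting in (5.8) proves the lemma. ∎

Finally, let $v$ have law $\pi$, and let $\mu_i=Ex_{11}^i$. By Rosenthal's inequality and (3.1), $\|\hat m_i-\mu_i\|_r=O(n^{-1/2})$ for fixed $i$ and $r$.

By the delta method, any finitely many of the variables $\sqrt n(\hat m_i-\mu_i)$, $i\ge3$, are jointly asymptotically normal. The influence function of $\hat m_i$ is a polynomial of degree exactly $i$. Cramér's condition forces $x_{11}$ to have infinite support, so the limiting covariance is nonsingular.

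The gradient of $P_a$ at $(\mu_i)$ is nonzero. This is clear when $P_a=\kappa_ah_a/a!$. In the other case it follows from $E\,\mathrm{He}_m(x_{11})=\kappa_m\ne0$. Consequently
$$\operatorname{Var}P_a(\hat m)\ge c/n,\qquad\|P_j(\hat m)-EP_j(\hat m)\|_r\le Cn^{-1/2}.$$
The same upper bound holds for $\tilde P_j$. Since $E\phi^s=0$, equation (5.7) and Lemma 5.2 yield
$$\phi^s=n^{-(b-1)/2}\sum_{j\le a}\hat w_s(j)\{P_j(\hat m)-EP_j(\hat m)\}+\mathcal E_s,\qquad\|\mathcal E_s\|_r=O(\lambda^Cn^{-(b+1)/2}),$$
where the sum is over positive multiples of $\nu$.

Thus $\phi^s$ has size $n^{-b/2}$, and (5.4) gives $V\le C\ell^an^{-b}$. If $N=1$ and $\ell$ is large, the triangle inequality gives
$$V^{1/2}\ge n^{-b/2}\{c\ell^{a/2}-C\ell^{(a-1)/2}-o(1)\}.$$
This proves the remaining lower bound and completes the proof of Proposition 3.2. ∎
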